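\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}

\begin{document}

\title{Secrecy Capacity of Linear Exact-Repair Codes Against Storage Eavesdropping Via Virtual Parity Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $[n,k=d,d]$ exact-repair regenerating codes that keep the file secret from an eavesdropper who reads the contents of any $\ell$ nodes (Type-I security). Whether secure determinant codes are optimal in this setting was posed as an open problem by Elmahdy, Kleckler and Mohajer. We settle the problem for linear codes, for all $n$, $d$ and $\ell$ and along the whole storage-bandwidth tradeoff. The proof runs the layered construction of Tian {\em et al.} in reverse: from any linear code we extract a collection of ``virtual parity groups,'' and show that a layered code with the same group sizes is at least as good in storage, repair bandwidth and secret size simultaneously. The same bound is proved without linearity for all help-by-transfer codes, and for arbitrary codes whenever the total repair download is at least $\lceil 3\ell/2\rceil$ times the node size. Below this threshold, the nonlinear problem is not settled in general.
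\end{abstract}

\section{Introduction}

A distributed storage system spreads a coded file over many nodes so that it survives the loss of some of them. Spreading the data also exposes it, since disks are stolen, discarded or read by their operators. For sensitive data, the code should make a lost node cheap to rebuild and should also make a few captured nodes useless.

In the regenerating code model of Dimakis {\em et al.} \cite{Dimakis}, each of $n$ nodes stores $\alpha$ units, any $k$ nodes determine the file, and a lost node is rebuilt by downloading $\beta$ units from each of any $d$ others. For exact repair without secrecy, the case $k=d$ is now understood. Tian {\em et al.} \cite{Layered} constructed layered codes by placing short parity groups on the blocks of a combinatorial design, and the determinant codes of \cite{Det} extend their performance from $n=d+1$ to all $n$. These codes were shown to be optimal among linear codes in \cite{PK,EMT,Duursma}, and very recently among all codes by Tian \cite{Tian26}.

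Secrecy, which is not considered in \cite{Layered}, was brought into the model by Pawar {\em et al.} \cite{Pawar}. A Type-I eavesdropper reads the contents of $\ell$ nodes, while a Type-II eavesdropper sees all the repair data sent to them. Converse results for Type II, such as \cite{Shao,Ye}, rely on the additional leakage and do not bound the Type-I capacity, which is our subject. For Type I, the minimum-bandwidth and minimum-storage points were treated in \cite{Shah,Rawat}, and Tandon {\em et al.} \cite{Tandon} found the tradeoff for $n\leq4$ and for $k=d=n-1$, $\ell=n-2$. Elmahdy, Kleckler and Mohajer \cite{EKM} constructed secure determinant codes for all $k=d$ and $\ell$. They proved that no better secure code can be obtained from a determinant code, and left optimality among other codes open \cite[Remark 3]{EKM}.

In this work we show that the Type-I secrecy capacity of linear $[n,d,d]$ codes is $\alpha f(d\beta/\alpha)$, where
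\begin{align}
f(m)=\sum_{j=1}^{d-\ell}\left[1-\binom{d-m}{j}\Big/\binom{d}{j}\right],\qquad m=0,1,\ldots,d,\label{eq:f}
\end{align}
and $f$ is linear between consecutive integers and constant beyond $d$. This is the value achieved in \cite{EKM}. We also prove that no code, linear or not, exceeds it when $d\beta/\alpha\geq\lceil3\ell/2\rceil$, and that no help-by-transfer code exceeds it anywhere.

Our starting point is the main feature of the layered construction: storage, repair bandwidth and the rank accumulated by a set of nodes can all be computed one parity group at a time, and they depend only on the group sizes. A general linear code has no parity groups. We show that it nevertheless has a list of group sizes, for which the same three computations hold as inequalities in the right directions.

Several of the tools are borrowed. The group sizes are the slopes of a Harder--Narasimhan type filtration \cite{HN}, a notion carried over to linear codes in \cite{Randriam}. Estimating the rank of a random set through such a decomposition is familiar for matroids; see, {\em e.g.,} \cite{Soto}. The iterated intersections in Lemma \ref{lem:bw} come from \cite{PK,Duursma}. Lemma \ref{lem:copy} refines the induction in \cite{Tian26}, which combines the ordered repair bound of \cite{Duursma} with the conditional copies of \cite{ZY}.

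Section \ref{sec:pre} gives the model and reviews the known bounds and codes. Section \ref{sec:lin} treats linear codes and Section \ref{sec:gen} treats nonlinear codes. Section \ref{sec:con} summarizes what remains open.

\section{Preliminaries}\label{sec:pre}

Let $I_t=\{1,\ldots,t\}$ and $x^+=\max(x,0)$. Throughout, $k=d<n$, $1\leq\ell\leq d-1$, $\alpha>0$, and
\begin{align*}
N=d+1,\qquad J=N-\ell.
\end{align*}

\subsection{Secure Exact-Repair Regenerating Codes}

A code consists of a secret $U$ with $H(U)=B$ and node contents $W_1,\ldots,W_n$ with $H(W_i)\leq\alpha$. These are jointly distributed finite random variables, so the encoder may use random keys. The requirements are as follows.
\begin{enumerate}
\item Any $d$ nodes determine $U$.
\item For each node $j$ and each set of $d$ other nodes, $W_j$ is determined by messages from these helpers. The message of helper $i$ is a function of $W_i$ with entropy at most $\beta$, and may depend on the helper set.
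\item $I(U;W_L)=0$ for every set $L$ of $\ell$ nodes, where $W_L=(W_i)_{i\in L}$.
\end{enumerate}

The code is {\em linear} if each $W_i$ takes values in an $\mathbb{F}_q$-vector space of dimension at most $\alpha$, the messages are linear maps of rank at most $\beta$, and the lost node is a linear function of the messages. Entropies are then in base $q$. No assumption is made on the encoder. The code is {\em help-by-transfer} if each node stores at most $\alpha$ symbols from a common alphabet and each message consists of at most $\beta$ of them, in fixed positions. Entropies are then in symbols.

\begin{definition}
The secrecy capacity $C(\alpha,\beta)$ is the supremum of $B/\tau$ over all $\tau>0$ and all codes with parameters $(\tau\alpha,\tau\beta)$. The same supremum over linear codes is $C_{\rm lin}(\alpha,\beta)$.
\end{definition}

In all converse proofs we keep only the first $N$ nodes and write $W=(W_1,\ldots,W_N)$. Each of these nodes is repaired by the other $d$, and $X_{i\to j}$ denotes the message from $i$ to $j$. Since $W$ determines $U$,
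\begin{align}
B=H(U|W_L)\leq H(W|W_L),\qquad L\subset I_N,\ |L|=\ell.\label{eq:start}
\end{align}

\subsection{Known Outer Bounds}

The cut-set bound of \cite{Pawar} is
\begin{align}
B\leq\sum_{j=1}^{d-\ell}\min(\alpha,j\beta).\label{eq:cut}
\end{align}
Given $W_L$, the other $J$ nodes form a $[J,J-1,J-1]$ exact-repair code. The converse in \cite{Tian26} therefore also gives
\begin{align}
\binom{r+1}{2}B\leq\binom r2J\alpha+\binom J2\beta,\qquad 1\leq r\leq J-1.\label{eq:short}
\end{align}
Neither bound uses the fact that the observed nodes must themselves be repairable.

\subsection{Layered Codes and Their Secrecy}

Fix $r\in I_N$. The layered code of \cite{Layered} on the complete block design places a {\em parity group}, namely $r$ symbols summing to zero, on every $r$-subset of $I_N$. To repair node $j$, a helper sends its symbols from the groups it shares with $j$. Thus
\begin{align*}
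\alpha_r=\binom{d}{r-1},\qquad\beta_r=\binom{d-1}{r-2},\qquad d\beta_r/\alpha_r=r-1.
\end{align*}

Consider the subcode that vanishes on an $\ell$-set $L$. A group with $x$ members outside $L$ contributes $(x-1)^+$ to its dimension. For a fixed group and a uniformly random $L$, the expected contribution is
\begin{align}
b(r)=\frac{Jr}{N}-1+p(r),\qquad\text{where}\quad p(s)=\prod_{j=0}^{J-1}\left(1-\frac{s}{N-j}\right)^+.\label{eq:b}
\end{align}
Here $p(r)$ is the probability that the group lies inside $L$. We use (\ref{eq:b}) to define $b(s)$ for all real $s\geq0$. A product of nonnegative, nonincreasing convex functions is convex, so $p$ and $b$ are convex.

By symmetry, the subcode has the same dimension $B_r=\binom Nr b(r)$ for every $L$; this is the uniform rank accumulation property of \cite{Layered}. For a second count, order the $J$ nodes outside $L$ and let each group charge all of its members among them except the first. The $(j+1)$-th node is charged $\binom{d}{r-1}-\binom{d-j}{r-1}$ times. Since $\binom{d-j}{m}/\binom dm=\binom{d-m}{j}/\binom dj$, we obtain
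\begin{align}
f(r-1)=\frac{B_r}{\alpha_r}=\frac{N\,b(r)}{r}.\label{eq:fb}
\end{align}
The increments $f(m+1)-f(m)=\sum_{j=1}^{d-\ell}\binom{d-m-1}{j-1}/\binom dj$ are positive and nonincreasing for $0\leq m<d$. Hence $f$ is concave and nondecreasing on $[0,\infty)$, with $f(0)=0$.

\begin{prop}[{\cite[Theorem 1]{EKM}}]\label{prop:ach}
For every $n>d$ and $2\leq r\leq N$, there is a linear secure $[n,d,d]$ code with parameters $(\alpha_r,\beta_r)$ and secret size
\begin{align*}
B_r=(d-\ell)\binom d{r-1}-\binom dr+\binom\ell r,
\end{align*}
over every sufficiently large field. By space-sharing, $C_{\rm lin}(\alpha,\beta)\geq\alpha f(d\beta/\alpha)$.
\end{prop}

For $n=N$ this is the layered code with a standard precoding. Choose a linear map $\sigma$ from the code to $\mathbb{F}_q^{B_r}$ that is bijective on each of the $\binom N\ell$ subcodes above. It exists for large $q$, because only finitely many nonzero determinant polynomials must be kept from vanishing. Store a uniformly random codeword $W$ with $\sigma(W)=U$, where $U$ is uniform. Given $W_L$, the codeword is uniform on a coset of the corresponding subcode, so $U$ remains uniform. For $n>N$, determinant codes replace the layered codes.

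The next lemma says that it suffices to dominate a code by a mixture of parity groups, with $w_r$ playing the role of the number of groups of size $r$.

\begin{lemma}\label{lem:mix}
Suppose there are real numbers $w_1,\ldots,w_N\geq0$ such that
\begin{align}
\sum_r r\,w_r\leq N\alpha,\qquad\sum_r\binom r2w_r\leq\binom N2\beta,\qquad B\leq\sum_r b(r)\,w_r.\label{eq:mix}
\end{align}
Then $B\leq\alpha f(d\beta/\alpha)$.
\end{lemma}
\begin{IEEEproof}
Since $b(1)=0$, we may increase $w_1$ until the first inequality is tight. Then $\mu_r=rw_r/(N\alpha)$ is a probability distribution, and the second inequality reads $\sum_r\mu_r(r-1)\leq d\beta/\alpha$. By (\ref{eq:fb}), the third reads $B\leq\alpha\sum_r\mu_rf(r-1)$. The claim follows because $f$ is concave and nondecreasing.
\end{IEEEproof}

\section{Linear Codes for $[n,k=d,d]$}\label{sec:lin}

In this section we attach virtual parity groups to a linear code, and then show that they control its repair bandwidth and its rank accumulation.

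\subsection{Virtual Parity Groups}

Let $E_i$ be the vector space in which $W_i$ takes values. The repair of node $j$ is a linear identity
\begin{align*}
\sum_{i\in I_N}A_{ji}W_i=0,
\end{align*}
where $A_{ji}:E_i\to E_j$, the map $A_{jj}$ is the identity, and $A_{ji}$ has rank at most $\beta$ for $i\neq j$. Let $P_i\subseteq E_1\oplus\cdots\oplus E_N$ be the image of the injective map $x\mapsto(A_{1i}x,\ldots,A_{Ni}x)$, and let $\pi_j$ be the projection onto $E_j$. Then
\begin{align}
\dim P_i\leq\alpha,\qquad\pi_j\text{ is injective on }P_j,\qquad\dim\pi_jP_i\leq\beta\quad(i\neq j).\label{eq:P}
\end{align}

Write $P_S=\sum_{i\in S}P_i$ and $P=P_{I_N}$. Solutions of the repair identities correspond to tuples in $P_1\times\cdots\times P_N$ with zero sum. For $S=I_N\setminus L$, the solutions with a given value on $L$ form a coset of the kernel of the summation map $\bigoplus_{i\in S}P_i\to P_S$. Thus (\ref{eq:start}) gives
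\begin{align}
B\leq\sum_{i\in S}\dim P_i-\dim P_S,\qquad|S|=J.\label{eq:null}
\end{align}

For a subspace $V\subseteq P$, define
\begin{align*}
\deg V=\sum_{i\in I_N}\dim(V\cap P_i).
\end{align*}
In a layered code, $P$ has one basis vector for each parity group, and $P_i$ is spanned by the groups containing $i$. If $V$ is spanned by some of the groups, then $\deg V/\dim V$ is their average size. This suggests recovering the groups of a general code greedily, largest first.

Put $V_0=0$. As long as $V_{a-1}\neq P$, choose $V_a$ with $V_{a-1}\subsetneq V_a\subseteq P$ to maximize
\begin{align*}
s_a=\frac{\deg V_a-\deg V_{a-1}}{v_a},\qquad\text{where}\quad v_a=\dim V_a-\dim V_{a-1}.
\end{align*}
We say that the code has $v_a$ {\em virtual parity groups of size} $s_a$. The sizes need not be integers.

\begin{lemma}\label{lem:hn}
The sizes are nonincreasing, lie in $[1,N]$, and satisfy
\begin{align}
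\sum_av_as_a=\sum_i\dim P_i\leq N\alpha.\label{eq:stor}
\end{align}
Moreover, whenever $V_{a-1}\subseteq V\subseteq V_a$,
\begin{align}
\deg V_a-\deg V\geq s_a(\dim V_a-\dim V).\label{eq:ss}
\end{align}
\end{lemma}
\begin{IEEEproof}
Each intersection with a $P_i$ grows by at most $v_a$ in step $a$, so $s_a\leq N$. Some $P_i$ contains a vector outside $V_{a-1}$, and adjoining it raises the degree by at least one, so $s_a\geq1$. The space $V_{a+1}$ is a candidate in step $a$, and its ratio there is a weighted average of $s_a$ and $s_{a+1}$. Hence $s_{a+1}\leq s_a$. The sum in (\ref{eq:stor}) telescopes to $\deg P$. Finally, maximality gives $\deg V-\deg V_{a-1}\leq s_a(\dim V-\dim V_{a-1})$, and subtracting this from $\deg V_a-\deg V_{a-1}=s_av_a$ gives (\ref{eq:ss}).
\end{IEEEproof}

\subsection{Repair Bandwidth of Virtual Groups}

A true parity group of size $r$ is shared by $\binom r2=\sum_{t\geq1}(r-t)^+$ pairs of nodes, where $t$ runs over the integers. Virtual groups cost at least as much.

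\begin{lemma}\label{lem:bw}
$\displaystyle\sum_av_a\sum_{t\geq1}(s_a-t)^+\leq\binom N2\beta$.
\end{lemma}
\begin{IEEEproof}
Define $P_i^0=P_i$ and $P_i^{t+1}=P_i^t\cap P^t_{>i}$, where $P^t_{>i}=\sum_{i'>i}P^t_{i'}$. Fix $j$. For $i>j$ we have $\pi_jP_i^{t+1}\subseteq\pi_jP_i^t\cap\pi_jP^t_{>i}$, and therefore
\begin{align*}
\dim\pi_jP_i^t-\dim\pi_jP_i^{t+1}\geq\dim\pi_jP^t_{>i-1}-\dim\pi_jP^t_{>i}.
\end{align*}
Summed over $i>j$, the right side telescopes to $\dim\pi_jP^t_{>j}$. This is at least $\dim P_j^{t+1}$, because $P_j^{t+1}\subseteq P^t_{>j}$ and $\pi_j$ is injective on $P_j^{t+1}$. Summing further over $t\geq0$ and over $j$, and using (\ref{eq:P}), gives
\begin{align}
\sum_{t\geq1}\sum_j\dim P_j^t\leq\sum_{j<i}\dim\pi_jP_i\leq\binom N2\beta.\label{eq:peel}
\end{align}

Now let $V\subseteq P$ be any subspace and put $G_i^t=V\cap P_i^t$. Then $G_i^{t+1}\supseteq G_i^t\cap G^t_{>i}$, so
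\begin{align*}
\sum_i\left(\dim G_i^t-\dim G_i^{t+1}\right)\leq\sum_i\left(\dim G^t_{>i-1}-\dim G^t_{>i}\right)\leq\dim V.
\end{align*}
As $\sum_i\dim G_i^0=\deg V$, it follows that $\sum_i\dim P_i^t\geq\deg V-t\dim V$.

For each $t$, apply this to $V=V_c$, where $c$ is the number of indices $a$ with $s_a>t$. Since the sizes are nonincreasing, we get $\sum_i\dim P_i^t\geq\sum_av_a(s_a-t)^+$. Substituting into (\ref{eq:peel}) finishes the proof.
\end{IEEEproof}

\subsection{Rank Accumulation of Virtual Groups}

A true group of size $r$ meets a random $J$-set with probability $1-p(r)$. Virtual groups accumulate at least as fast.

\begin{lemma}\label{lem:rank}
For a uniformly random $J$-subset $S$ of $I_N$,
\begin{align*}
\mathbb{E}\dim P_S\geq\sum_av_a\left(1-p(s_a)\right).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Fix $a$. For any $S\subseteq I_N$, let
\begin{align*}
V_a(S)=V_{a-1}+\sum_{i\in S}(P_i\cap V_a),\qquad c_a(S)=\dim V_a-\dim V_a(S).
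\end{align*}
For every $i\in I_N$,
\begin{align*}
c_a(S)-c_a(S\cup\{i\})=\dim(P_i\cap V_a)-\dim(P_i\cap V_a(S)),
\end{align*}
and both sides vanish when $i\in S$. Summing over $i$ and applying (\ref{eq:ss}),
\begin{align*}
\sum_{i\notin S}\left[c_a(S)-c_a(S\cup\{i\})\right]=\deg V_a-\deg V_a(S)\geq s_a\,c_a(S).
\end{align*}
Let $\bar c_j\geq0$ be the average of $c_a$ over all $j$-sets. Adding a uniformly random new element to a uniformly random $j$-set gives a uniformly random $(j+1)$-set. Hence
\begin{align*}
\bar c_{j+1}\leq\left(1-\frac{s_a}{N-j}\right)^+\bar c_j .
\end{align*}
Since $\bar c_0=v_a$, we conclude that $\bar c_J\leq v_a\,p(s_a)$.

To combine the different values of $a$, note that $V_a(S)\subseteq(P_S\cap V_a)+V_{a-1}$. Thus
\begin{align*}
\dim(P_S\cap V_a)-\dim(P_S\cap V_{a-1})=\dim\frac{(P_S\cap V_a)+V_{a-1}}{V_{a-1}}\geq v_a-c_a(S).
\end{align*}
The left side sums over $a$ to $\dim P_S$. Taking expectations proves the lemma.
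\end{IEEEproof}

\subsection{The Linear Secrecy Capacity}

\begin{theorem}\label{thm:lin}
For all $n>d=k>\ell\geq1$, every linear secure code over any finite field satisfies $B\leq\alpha f(d\beta/\alpha)$. Consequently
\begin{align*}
C_{\rm lin}(\alpha,\beta)=\alpha f(d\beta/\alpha).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Average (\ref{eq:null}) over $S$. By (\ref{eq:stor}) and Lemma \ref{lem:rank},
\begin{align}
B\leq\frac JN\sum_av_as_a-\sum_av_a\left(1-p(s_a)\right)=\sum_av_a\,b(s_a).\label{eq:sec}
\end{align}
Split each weight $v_a$ between the integers $\lfloor s_a\rfloor$ and $\lceil s_a\rceil$ so that the mean size remains $s_a$. Let $w_r$ be the total weight placed at $r\in I_N$.

The functions $s$ and $(s-t)^+$, for integer $t$, are affine between consecutive integers, so their weighted sums do not change. Thus (\ref{eq:stor}) and Lemma \ref{lem:bw} become the first two inequalities in (\ref{eq:mix}). Since $b$ is convex, its weighted sum does not decrease, and (\ref{eq:sec}) gives the third. Lemma \ref{lem:mix} now yields the bound, and Proposition \ref{prop:ach} shows that it is attained.
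\end{IEEEproof}

For $d=3$ and $\ell=1$ the theorem gives $\min\{3\beta,(\alpha+6\beta)/3,\alpha+\beta,2\alpha\}$, in agreement with \cite{Tandon}. For $d=4$ and $\ell=2$ it gives
\begin{align*}
C_{\rm lin}(\alpha,\beta)=\min\left\{3\beta,\ \frac{\alpha+14\beta}6,\ \frac{3\alpha+10\beta}6,\ \alpha+\beta,\ 2\alpha\right\}.
\end{align*}
When $\ell\leq d-2$, the increments of $f$ decrease strictly, so each of the $d$ codes in Proposition \ref{prop:ach} is a corner point of the linear tradeoff.

\section{Converse Bounds for Nonlinear Codes}\label{sec:gen}

Subspace intersections are not available for nonlinear codes. We first treat help-by-transfer codes, where the groups can be read from the repair pattern, and then arbitrary codes.

\subsection{Help-by-Transfer Codes}

The following proof is a random-order count in the style of the Caro--Wei bound \cite{AS}.

\begin{prop}\label{prop:hbt}
Every secure help-by-transfer code, linear or not, satisfies $B\leq\alpha f(d\beta/\alpha)$.
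\end{prop}
\begin{IEEEproof}
For a symbol position $c$ at node $i\in I_N$, let $D(c)$ consist of $i$ and the nodes of $I_N$ to which that symbol is sent. Let $w_r$ be $1/r$ times the number of positions with $|D(c)|=r$. Counting stored symbols gives $\sum_rrw_r\leq N\alpha$. Counting transmitted symbols gives $\sum_rr(r-1)w_r\leq N(N-1)\beta$.

Order the nodes uniformly at random, let $L$ be the first $\ell$, and let $S$ be the rest. Given $W_L$, the nodes of $S$ can be repaired in order from the messages $X_{i\to j}$ with $j\in S$ and $i$ later than $j$. By (\ref{eq:start}), $B$ is at most the number of positions occurring in these messages.

A position $c$ at node $i$ occurs exactly when $i$ is preceded by a member of $D(c)\cap S$. The number of members of $D(c)$ with this property is $(|D(c)\cap S|-1)^+$, which has mean $b(r)$ for $r=|D(c)|$. By symmetry among the members, $c$ occurs with probability $b(r)/r$. Hence $B\leq\sum_rb(r)w_r$, and Lemma \ref{lem:mix} applies.
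\end{IEEEproof}

For $n=d+1$, the precoded layered codes are help-by-transfer and attain this bound.

\subsection{Arbitrary Codes}

If all parity groups have more than $\ell$ members, any $\ell$ nodes are independent and secrecy costs exactly $\ell\alpha$. Another code might try to lower this cost by making small sets of nodes dependent. To rule this out, we modify the induction of \cite{Tian26} by leaving the first $r$ nodes uncopied in step $r$. The joint entropies of small sets then survive in the resulting inequality. Define
\begin{align*}
\Gamma=\sum_{j<i}H(X_{i\to j}),\qquad
\Phi_t=\sum_{j=1}^tH(W|W_{I_t\setminus\{j\}})-(t-1)\sum_{i>t}H(W_i).
\end{align*}

\begin{lemma}\label{lem:copy}
Fix the repair functions. For every distribution of $W$ under which all $N$ repairs succeed, and for $0\leq r\leq N$,
\begin{align*}
\Gamma\geq\sum_{t=1}^r\Phi_t.
\end{align*}
\end{lemma}
\begin{IEEEproof}
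We use induction on $r$, the case $r=0$ being trivial. Let $r\geq1$ and write $W_{<i}=W_{I_{i-1}}$. For each $i>r$, draw $Y_i$ from the conditional law of $W_{<i}$ given $W_i$, independently for different $i$ given $W$. Then $(W_i,Y_i)$ has the same law as $(W_i,W_{<i})$. Put $Y=(Y_i)_{i>r}$ and
\begin{align}
\rho=\sum_{i>r}I(W_i;Y_i)=\sum_{i>r}H(W_i)-H(W|W_{I_r}).\label{eq:rho}
\end{align}
Since $H(Y|W)=\sum_{i>r}H(Y_i|W_i)$ and $H(Y)\leq\sum_{i>r}H(Y_i)$, we have
\begin{align}
I(W;Y)\leq\rho\leq\sum_{i>r}I(W_i;Y).\label{eq:sand}
\end{align}
Let $\Gamma^Y$ and $\Phi_t^Y$ denote $\Gamma$ and $\Phi_t$ with every entropy conditioned on $Y$. All repairs succeed under the law of $W$ given $Y=y$. Applying the induction hypothesis to these laws and averaging over $y$ gives
\begin{align}
\Gamma^Y\geq\sum_{t=1}^{r-1}\Phi_t^Y.\label{eq:ih}
\end{align}

We first bound the decrease of $\Phi_t$ for $t<r$. As $W_{I_t\setminus\{j\}}$ is a function of $W$, we have $I(W;Y|W_{I_t\setminus\{j\}})\leq I(W;Y)$. Hence by (\ref{eq:sand}),
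\begin{align}
\Phi_t-\Phi_t^Y=\sum_{j=1}^tI(W;Y|W_{I_t\setminus\{j\}})-(t-1)\sum_{i>t}I(W_i;Y)\leq t\rho-(t-1)\rho=\rho.\label{eq:loss}
\end{align}

We next bound the decrease of $\Gamma$. Fix a receiver $j$, and put $e=\max(j,r)$, $Z=W_{I_e\setminus\{j\}}$ and $X=(X_{i\to j})_{i>e}$. The pair $(X,Z)$ determines every message sent to $j$, and hence $W_j$. Therefore
\begin{align*}
\sum_{i>e}H(X_{i\to j})\geq H(X|Z)&=H(W_j|Z)+H(X|W_{I_e})\\
&\geq H(W_j|Z)+\sum_{i>e}H(X_{i\to j}|W_{<i}),
\end{align*}
where the last step uses the chain rule and the fact that $W_{<i}$ determines $W_{I_e}$ and the earlier components of $X$. Because $X_{i\to j}$ is a function of $W_i$, for $i>e$ we have
\begin{align*}
H(X_{i\to j}|W_{<i})=H(X_{i\to j}|Y_i)\geq H(X_{i\to j}|Y).
\end{align*}
For $j<i\leq e$ we use only $H(X_{i\to j})\geq H(X_{i\to j}|Y)$. Summing over $j$,
\begin{align}
\Gamma-\Gamma^Y\geq H(W|W_{I_r})+\sum_{j=1}^rH(W_j|W_{I_r\setminus\{j\}})=\Phi_r+(r-1)\rho.\label{eq:gain}
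\end{align}
The equality follows from (\ref{eq:rho}) and $H(W|W_{I_r\setminus\{j\}})=H(W|W_{I_r})+H(W_j|W_{I_r\setminus\{j\}})$.

Combining (\ref{eq:ih}), (\ref{eq:loss}) and (\ref{eq:gain}), the terms in $\rho$ cancel and the claim follows.
\end{IEEEproof}

\begin{theorem}\label{thm:gen}
For every integer $r$ with $3\ell/2+1\leq r\leq d$, every secure code satisfies
\begin{align}
\binom{r+1}2(B+\ell\alpha)\leq\binom r2N\alpha+\binom N2\beta.\label{eq:facet}
\end{align}
Consequently $C(\alpha,\beta)=\alpha f(d\beta/\alpha)$ whenever $d\beta/\alpha\geq\lceil3\ell/2\rceil$.
\end{theorem}
\begin{IEEEproof}
Let $h(x)$ be the average of $H(W|W_L)$ over all $x$-subsets $L$ of $I_N$, and let $g(x)=h(x)+x\alpha$. The difference $h(x)-h(x+1)$ is the average entropy of one node given $x$ others. It is at most $\alpha$ and is nonincreasing in $x$. Thus $g$, interpolated linearly, is nondecreasing and convex.

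Apply Lemma \ref{lem:copy} to every ordering of the nodes and average. We always have $\Gamma\leq\binom N2\beta$, and the average of $\Phi_t$ is at least
\begin{align*}
t\,h(t-1)-(t-1)(N-t)\alpha=t\,g(t-1)-(t-1)N\alpha.
\end{align*}
Under weights proportional to $t\in I_r$, the mean of $t-1$ is $2(r-1)/3\geq\ell$. By Jensen's inequality,
\begin{align*}
\binom N2\beta+\binom r2N\alpha\geq\sum_{t=1}^rt\,g(t-1)\geq\binom{r+1}2g(\ell).
\end{align*}
Since $g(\ell)\geq B+\ell\alpha$ by (\ref{eq:start}), this proves (\ref{eq:facet}).

For $s>\ell$ we have $B_s+\ell\alpha_s=(s-1)\binom Ns$, $N\alpha_s=s\binom Ns$ and $\binom N2\beta_s=\binom s2\binom Ns$. Substitution shows that (\ref{eq:facet}) holds with equality for the codes of group size $s=r$ and $s=r+1$. On the interval $r-1\leq d\beta/\alpha\leq r$, the inequality is therefore exactly $B\leq\alpha f(d\beta/\alpha)$. These intervals cover the range from $\lceil3\ell/2\rceil$ to $d$. For $d\beta/\alpha\geq d$, the bound (\ref{eq:cut}) gives $B\leq(d-\ell)\alpha=\alpha f(d)$. Achievability is Proposition \ref{prop:ach}.
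\end{IEEEproof}

\subsection{Assessment of the Bounds}

Table \ref{tab} compares the results with the earlier bounds for $d=9$. The first two rows are in the range of Theorem \ref{thm:gen}. That range contains every corner point except the first $\lceil3\ell/2\rceil-1$, so for fixed $\ell$ and large $d$ it contains almost all of them.

\begin{table}[ht]
\caption{Upper bounds on the secret size for $k=d=9$.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\ell$&$(\alpha,\beta)$&Bound (\ref{eq:cut})&Bound (\ref{eq:short})&This work (tight)&Proved for\\\hline
2&$(84,28)$&504&466.7&462&all codes\\
4&$(84,56)$&392&386.4&384&all codes\\
4&$(36,8)$&116&112&100&linear or help-by-transfer codes\\
6&$(84,28)$&168&168&141&linear or help-by-transfer codes\\\hline
\end{tabular}
\end{table}

Bounds (\ref{eq:cut}) and (\ref{eq:short}) depend on $d$ and $\ell$ only through $d-\ell$, whereas the linear capacity does not. If $d-\ell$ is fixed, $\beta\leq\alpha$ and $d\to\infty$, then by (\ref{eq:f}),
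\begin{align*}
C_{\rm lin}(\alpha,\beta)\to\alpha\sum_{j=1}^{d-\ell}\left[1-\left(1-\frac\beta\alpha\right)^j\right].
\end{align*}
For $d-\ell=2$ and $\beta\leq\alpha/3$, for instance, the limit is $3\beta-\beta^2/\alpha$, while both earlier bounds equal $3\beta$. The difference is the price of keeping the observed nodes repairable.

\section{Conclusion}\label{sec:con}

We determined the Type-I secrecy capacity of linear exact-repair regenerating codes with $k=d$, for all parameters. Every linear code is dominated by a mixture of parity groups, so precoded layered codes are optimal for $n=d+1$ and secure determinant codes are optimal for all $n$. The same bound holds for nonlinear help-by-transfer codes, and for all codes when $d\beta/\alpha\geq\lceil3\ell/2\rceil$. For $d\beta/\alpha\leq1$ it coincides with the cut-set bound. Our theorems do not exclude a better code in the window $1<d\beta/\alpha<\lceil3\ell/2\rceil$, but such a code would need both nonlinear repair and helpers that compute. The case $k<d$ is not resolved here.

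\end{document}
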